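# Prime Orbits in Exponentially and Polynomially Shrinking Intervals for Expanding Thurston Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the primitive periodic orbits of an expanding Thurston map whose Birkhoff sums fall in a short interval. For every Hölder potential that is not cohomologous to a constant, we prove a local limit theorem in polynomially shrinking intervals, and we show that the polynomial scale is optimal in this generality. We reach exponentially shrinking intervals, with a complete asymptotic expansion, in two cases: strongly non-integrable potentials, and all $C^1$ potentials not cohomologous to a constant when the map is rational. The results hold for the map itself, with no passage to an iterate, and at every interior value of the Birkhoff average.

## 1. Introduction

The sums of a potential along the orbits of period $n$ of a chaotic map are exponentially many numbers in an interval of length $O(n)$. It is natural to ask down to which scale they follow a smooth density. We study this question for expanding Thurston maps, a class that contains the postcritically-finite rational maps without periodic critical points.

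Building on the Prime Orbit Theorems of Li and Zheng [LZ1, LZ2], Li and Shi [LS, Theorem 1.1] found the density in sub-exponentially shrinking intervals. Their theorem concerns a sufficiently high iterate of the map and one particular value of the Birkhoff average. It requires the potential to be eventually positive and strongly non-integrable. We remove the iterate, the positivity, and the restriction on the average, and we pass to exponentially small intervals. We also determine what survives without strong non-integrability. This matters already for rational maps: unless the map is a Lattès map, no $C^1$ potential is strongly non-integrable (Remark 4.8).

Uniformly hyperbolic systems provide the models for our statements. Petkov and Stoyanov [PeS] treated exponentially shrinking intervals for subshifts of finite type, assuming Dolgopyat-type estimates. Sharp and Stylianou [SS] counted multipliers of hyperbolic rational maps in shrinking intervals around a prescribed average. Pollicott and Sharp [PoS2] obtained large deviations in polynomially shrinking intervals under a Diophantine condition. For higher-order expansions in local limit theorems, see Fernando and Pène [FP].

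### 1.1. Main results

Let $f\colon S^2\to S^2$ be an expanding Thurston map with a visual metric $d$, and let $\phi\in C^{0,\beta}(S^2,d)$ be real-valued, where $\beta\in(0,1]$. For a primitive periodic orbit $\tau$, put $\phi(\tau)=\sum_{x\in\tau}\phi(x)$. For $\alpha\in\mathbb R$ and an interval $I$, let
$$\pi_{f,\phi}(n;\alpha,I)=\operatorname{card}\{\tau : |\tau|=n,\ \phi(\tau)-n\alpha\in I\}.$$

Write $P(t)$ for the topological pressure of $t\phi$. Let $\alpha_-$ and $\alpha_+$ be the least and greatest integrals of $\phi$ against invariant probability measures. Suppose that $\phi$ is not *cohomologous to a constant*, that is, not of the form $\mathrm{const}+v\circ f-v$ with $v$ continuous. Then $\alpha_-<\alpha_+$, and each $\alpha\in(\alpha_-,\alpha_+)$ equals $P'(t_\alpha)$ for a unique $t_\alpha$ (Lemma 4.2). Set
$$\sigma_\alpha=\sqrt{P''(t_\alpha)},\qquad H(\alpha)=P(t_\alpha)-\alpha t_\alpha,\qquad \mathcal M_n(\alpha)=\frac{e^{nH(\alpha)}}{\sqrt{2\pi}\,\sigma_\alpha\,n^{3/2}}.$$

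**Theorem 1.1.** *Let $f$ be an expanding Thurston map and $\phi\in C^{0,\beta}(S^2,d)$ a real-valued function that is not cohomologous to a constant. Assume one of the following:*

*(a) $\phi$ satisfies the $\beta$-strong non-integrability condition;*

*(b) $f$ is a rational map and $\phi$ is of class $C^1$.*

*Let $\mathcal A\subseteq(\alpha_-,\alpha_+)$ and $K\subseteq\mathbb R$ be compact. Then there is $\delta>0$ such that for each $J\in\mathbb N$,*
$$\pi_{f,\phi}(n;\alpha,I)=\mathcal M_n(\alpha)\Bigg(\sum_{j=0}^{J-1}\frac1{n^j}\int_I Q_j(\alpha,y)e^{-t_\alpha y}\,dy+O\big(|I|n^{-J}+e^{-\delta n}\big)\Bigg),$$
*uniformly in $\alpha\in\mathcal A$ and in intervals $I\subseteq K$. Here $Q_0=1$, and the $Q_j(\alpha,\cdot)$ are the polynomials of Lemma 5.1.*

In particular,
$$\pi_{f,\phi}(n;\alpha,I_n)\sim\mathcal M_n(\alpha)\int_{I_n}e^{-t_\alpha y}\,dy \tag{1.1}$$
whenever $I_n\subseteq K$ and $e^{\delta n}|I_n|\to\infty$.

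Recall that $\phi$ is *eventually positive* if its $n$-th Birkhoff sums are positive for all large $n$. In that case $P(-s_0)=0$ for a unique $s_0>0$. The choice $\alpha=P'(-s_0)$ gives $t_\alpha=-s_0$ and $H(\alpha)=s_0\alpha$, and (1.1) becomes the formula of [LS]. The conclusion also holds for every iterate of $f$ (see the comment after Lemma 4.6), so Theorem 1.1 contains [LS, Theorem 1.1].

The next result needs neither (a) nor (b), and no Diophantine condition.

**Theorem 1.2.** *Let $f$ be an expanding Thurston map and $\phi\in C^{0,\beta}(S^2,d)$ a real-valued function that is not cohomologous to a constant. For $\mathcal A$ and $K$ as above, there is $\kappa>0$ such that*
$$\pi_{f,\phi}(n;\alpha,I)=\mathcal M_n(\alpha)\Big(\int_Ie^{-t_\alpha y}\,dy+O(n^{-\kappa})\Big),$$
*uniformly in $\alpha\in\mathcal A$ and in intervals $I\subseteq K$. Thus (1.1) holds whenever $n^\kappa|I_n|\to\infty$.*

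We do not determine the best $\delta$ and $\kappa$, but both scales are of the right kind. Since $\pi_{f,\phi}(n;\alpha,[0,1])=o(e^{nH(\alpha)})$, for large $n$ some subinterval of $[0,1]$ of length $e^{-nH(\alpha)}$ receives no orbit. For Theorem 1.2 we have the following.

**Theorem 1.3.** *Let $f$ be an expanding Thurston map and $\beta\in(0,1)$. Let $\rho$ be a visual metric or, if $f$ is rational, the chordal metric. There is a positive $\phi\in C^{0,\beta}(S^2,\rho)$, not cohomologous to a constant, with the following property. For each $\alpha\in(\alpha_-,\alpha_+)$ there are $L>0$ and intervals $I_n\subseteq[0,1]$ with $|I_n|\ge n^{-L}$ for large $n$ and*
$$\pi_{f,\phi}(n;\alpha,I_n)=o\big(|I_n|\,\mathcal M_n(\alpha)\big).$$

Hence (a) cannot be omitted from Theorem 1.1, and $C^1$ in (b) cannot be replaced by any Hölder class of exponent less than $1$.

Our estimates also sharpen the Prime Orbit Theorem. Let $\operatorname{Li}(x)=\int_2^x du/\log u$.

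**Corollary 1.4.** *Under the hypotheses of Theorem 1.1, if $\phi$ is eventually positive, then for some $\delta>0$,*
$$\operatorname{card}\{\tau:\phi(\tau)\le R\}=\operatorname{Li}(e^{s_0R})+O\big(e^{(s_0-\delta)R}\big)\qquad\text{as }R\to+\infty.$$

Li and Zheng proved this for high iterates in case (a), and for high iterates of Lattès maps in case (b) [LZ2, Theorems A and C]. They remark there that they do not expect the Lattès statement to hold in general. Corollary 1.4 extends it to every postcritically-finite rational map without periodic critical points.

### 1.2. Strategy and organization

As in [PeS, SS, LS], Fourier analysis reduces the count to estimates for partition functions. We obtain these in three steps.

First, we bound the twisted Ruelle operators for an arbitrary potential. The scheme is that of Dolgopyat's work on rapid mixing [D2], with the simple connectivity of the sphere in place of an arithmetic hypothesis.

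Second, we prove a uniform exponential bound whenever the tiles admit a suitable notion of size, which we call a gauge. The cancellation argument is Dolgopyat's [D1], and its formulation through sizes of cylinders follows Stoyanov [St]. It was adapted to hyperbolic rational maps in [OW] and to Thurston maps in [LZ2]. The new point is the gauge in case (b). Critical points make chordal diameters unsuitable, and we measure a tile by its largest pullback instead.

Third, we compare partition functions with Ruelle operators, in the spirit of Ruelle [Ru]. We use a partition of unity rather than a Markov partition, which is what removes the iterate.

Sections 2 and 3 contain background and standing hypotheses. Section 4 proves the operator and partition function estimates, and Section 5 deduces the results above. The comparison lemma is in Appendix A.

## 2. Preliminaries

### 2.1. Notation

We write $S_n\phi=\sum_{i<n}\phi\circ f^i$ and $\langle b\rangle=1+|b|$. The oscillation $\operatorname{osc}_Eu$ is the diameter of $u(E)$, and $B(E,r)$ is the open $r$-neighborhood of $E$. The space $\mathcal H$ of complex $\beta$-Hölder functions on $(S^2,d)$ has norm $\|u\|=\|u\|_\infty+|u|_\beta$. The letters $C$ and $c$ denote positive constants that may change from line to line, and $x\asymp y$ means $cx\le y\le Cx$.

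### 2.2. Thurston maps

A *Thurston map* is a branched covering $f\colon S^2\to S^2$ of degree at least $2$ whose postcritical set $\operatorname{post}f$ is finite. Given a Jordan curve $\mathcal C\supseteq\operatorname{post}f$, the *$n$-tiles* are the closures of the components of $S^2\setminus f^{-n}(\mathcal C)$. They form the set $\mathbf X^n$. The *$n$-edges* are the closures of the components of $f^{-n}(\mathcal C\setminus\operatorname{post}f)$. The map is *expanding* if the diameters of the $n$-tiles tend to $0$ uniformly. It then has visual metrics $d$, each with an expansion factor $\Lambda>1$.

We use the following facts from [BM, Proposition 2.3, Chapters 5 and 8, Theorems 15.1 and 18.1] and [Li, Section 3].

**Proposition 2.1** (Bonk & Meyer; Li). *Let $f$, $\mathcal C$, $d$, $\Lambda$ be as above, with $f$ expanding.*

*(i) There are $2(\deg f)^n$ tiles in $\mathbf X^n$. Each $X\in\mathbf X^n$ is mapped by $f^n$ homeomorphically onto one of the two $0$-tiles, called its color. We write $g_X=(f^n|_X)^{-1}$. Each $n$-tile meets an $n$-tile of the other color. If $f^n(x)$ lies in the $0$-tile $X^0$, then $x$ lies in exactly $\deg_{f^n}(x)$ $n$-tiles of color $X^0$.*

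*(ii) Each $X\in\mathbf X^n$ has diameter $\asymp\Lambda^{-n}$ and contains a ball $B(z_X,c\Lambda^{-n})$. Two disjoint sets, each an $n$-tile or an $n$-edge, are at distance at least $c\Lambda^{-n}$.*

*(iii) If $U$ is a sufficiently small disc, then for all $n$, each component of $f^{-n}(U)$ lies in a union of $n$-tiles with a common point.*

*(iv) For each large $N$, one can choose $\mathcal C$ with $f^N(\mathcal C)\subseteq\mathcal C$. For such a curve, $g_X$ is $C\Lambda^{-n}$-Lipschitz for all $n$ and all $X\in\mathbf X^n$.*

*(v) A rational Thurston map is expanding exactly when it has no periodic critical point. In that case $d$ is quasisymmetrically equivalent to the chordal metric.*

By (i) and (ii), a ball of radius $r$ contains $m$-tiles of both colors once $\Lambda^{-m}\le cr$.

Fix $N$ and $\mathcal C$ as in (iv). Summing a geometric series gives
$$|S_n\phi(g_Xx)-S_n\phi(g_Xy)|\le C\,d(x,y)^\beta\qquad(X\in\mathbf X^n,\ x,y\in f^n(X)). \tag{2.1}$$
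For large $n$ the map $g_X$ is a contraction, so each $n$-tile contains at most one fixed point of $f^n$.

Put $F=f^N$ and $\mathbf T^k=\mathbf X^{kN}$, and let $\mathbf T$ be the disjoint union of the $\mathbf T^k$. These tilings are nested. We call $X'\in\mathbf T^{k+j}$ a *$j$-th descendant* of $X\in\mathbf T^k$, and $X$ an *ancestor* of $X'$, if $X'\subseteq X$. We allow $j=0$.

For $X\in\mathbf T^k$, let $\mathcal G_j(X)$ be the set of continuous branches of $F^{-j}$ on $X$. These are the restrictions of the maps $g_Y$ with $Y\in\mathbf T^j$ and $X\subseteq F^j(Y)$. For $g\in\mathcal G_j(X)$ we have $g(X)\in\mathbf T^{k+j}$, and we put $\Phi_g=S_{jN}\phi\circ g$.

If $x$ lies in one $0$-tile and $y$ in the other, then
$$d(x,z)+d(z,y)\le C\,d(x,y)\quad\text{for some }z\in\mathcal C. \tag{2.2}$$
To see this, we may assume that $d(x,y)$ is small and positive. Take the largest $k$ with $d(x,y)<c\Lambda^{-kN}$, where $c$ is as in (ii). Choose tiles of $\mathbf T^k$ containing $x$ and $y$ inside the respective $0$-tiles. They intersect by (ii), and any common point will do.

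Finally, let $\rho$ be $d$ or, for rational $f$, the chordal metric. There is $\theta\in(0,1)$ such that for $X\in\mathbf T$ and each $j$-th descendant $X'$,
$$B_\rho(z_X,c\operatorname{diam}_\rho X)\subseteq X,\qquad c^j\le\frac{\operatorname{diam}_\rho X'}{\operatorname{diam}_\rho X}\le C\theta^j. \tag{2.3}$$
For $d$ this is (ii). It passes to the chordal metric by (v), because a quasisymmetry of a connected space distorts ratios of distances by at most a power. For the same reason, the two metrics are Hölder equivalent. See [Hei, Proposition 10.8, Theorem 11.3, Corollary 11.5].

### 2.3. Ergodic theory of expanding Thurston maps

For $s\in\mathbb C$, define the Ruelle operator and the partition function by
$$\mathcal L_su(y)=\sum_{f(x)=y}\deg_f(x)e^{s\phi(x)}u(x),\qquad Z_n(s)=\sum_{f^n(x)=x}e^{sS_n\phi(x)}.$$
On a $0$-tile $X^0$ we have $\mathcal L_s^nu=\sum_X(e^{sS_n\phi}u)\circ g_X$, where $X$ runs over the $n$-tiles of color $X^0$. The set $\Omega=S^2\setminus\bigcup_{n\ge0}f^{-n}(\mathcal C)$ is dense and completely invariant.

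**Theorem 2.2** (Li [Li, Sections 5–7]). *For each $t\in\mathbb R$ there are a Borel probability measure $\nu_t$ and a positive continuous function $h_t$ with*
$$\mathcal L_t^*\nu_t=e^{P(t)}\nu_t,\qquad \mathcal L_th_t=e^{P(t)}h_t,\qquad \int h_t\,d\nu_t=1,\qquad\nu_t(\Omega)=1.$$
*For each continuous $u$, the functions $e^{-nP(t)}\mathcal L_t^nu$ converge uniformly to $h_t\int u\,d\nu_t$. The measure $\mu_t=h_t\nu_t$ is the unique equilibrium state of $t\phi$, and $P'(t)=\int\phi\,d\mu_t$.*

**Definition 2.3** (Li & Zheng [LZ2]). The function $\phi\in C^{0,\beta}(S^2,d)$ satisfies the *$\beta$-strong non-integrability condition* if there are a Jordan curve $\mathcal C'\supseteq\operatorname{post}f$, integers $M_0,N_0\ge1$, a number $\varepsilon\in(0,1)$, and an $M_0$-tile of each color such that both of these tiles $Y$ have the following property. All tiles here are taken with respect to $\mathcal C'$.

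Every $m$-tile $X'\subseteq Y$ with $m\ge M_0$ contains points $x_1,x_2$ whose distances from each other and from $S^2\setminus X'$ are at least $\varepsilon\operatorname{diam}X'$. Moreover, for each $n\ge N_0$ there are branches $\varsigma_1,\varsigma_2$ of $f^{-n}$, mapping $Y$ onto $(n+M_0)$-tiles, such that $\Delta=S_n\phi\circ\varsigma_1-S_n\phi\circ\varsigma_2$ satisfies
$$|\Delta(x_1)-\Delta(x_2)|\ge\varepsilon\,d(x_1,x_2)^\beta.$$

## 3. The Assumptions

The following are in force from now on.

1. $f$ is an expanding Thurston map, and $d$ is a visual metric with expansion factor $\Lambda$.
2. $\mathcal C\supseteq\operatorname{post}f$ is a Jordan curve invariant under $F=f^N$.
3. $\phi\in C^{0,\beta}(S^2,d)$ is real-valued and not cohomologous to a constant.
4. $T\subseteq\mathbb R$ is a compact interval, and $s=t+\mathbf ib$ with $t\in T$ and $b\in\mathbb R$.

Constants may depend on $f,d,\mathcal C,N,\beta,\phi,T$ and on other explicitly fixed data. They never depend on $n$, on $s$, on a tile, or on the function to which an operator is applied. The iterate $F$ is only a tool: $\mathcal L_s$ and $Z_n$ always refer to $f$.

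## 4. Pressure function, Ruelle operator, and partition function estimates

### 4.1. The topological pressure function

Define the normalized operator $\mathcal N_su=e^{-P(t)}h_t^{-1}\mathcal L_s(h_tu)$. On a $0$-tile,
$$\mathcal N_s^nu=\sum_gp_g\,e^{\mathbf ibS_n\phi\circ g}\,u\circ g,\qquad p_g=e^{tS_n\phi\circ g-nP(t)}\,\frac{h_t\circ g}{h_t},\qquad\sum_gp_g=1, \tag{4.1}$$
where $g$ runs over the branches $g_X$, $X\in\mathbf X^n$, defined there. Since $\mathcal N_t^*\mu_t=\mu_t$, the operator $\mathcal N_s$ increases neither the uniform norm nor the $L^1(\mu_t)$ norm.

**Lemma 4.1.** *There are $C_1\ge1$ and $\gamma\in(0,\beta]$ such that the following hold.*

*(i) $h_t\asymp1$, $\|h_t\|\le C$, and $p_g\ge ce^{-Cn}$ in (4.1).*

*(ii) $|\mathcal N_s^nu|_\beta\le C_1\big(\Lambda^{-\beta n}|u|_\beta+\langle b\rangle\|u\|_\infty\big)$ for $u\in\mathcal H$.*

*(iii) $\mu_t(X)\asymp\nu_t(X)\asymp e^{tS_n\phi(x)-nP(t)}$ for $x\in X\in\mathbf X^n$. In particular, a $j$-th descendant of $X\in\mathbf T$ carries at least a fraction $ce^{-Cj}$ of the measure of $X$.*

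*(iv) $\nu_t(B(\mathcal C,r))\le Cr^\gamma$ for $r>0$.*

*Proof.* We have $h_t=\lim e^{-nP(t)}\mathcal L_t^n1$. By (2.1), $\log h_t$ has bounded Hölder seminorm on each $0$-tile, and hence on $S^2$ by (2.2). Together with $\int h_t\,d\nu_t=1$, this gives (i).

The functions $\log p_g$ and $S_n\phi\circ g$ have bounded Hölder seminorms, and $g$ is $C\Lambda^{-n}$-Lipschitz. So (4.1) gives (ii) on each $0$-tile, and (2.2) gives it on $S^2$.

For a fixed large $m$, each $0$-tile $X^0$ contains $m$-tiles of both colors. Thus $\mathcal L_t^m1_{X^0}\ge c$, and so $\nu_t(X^0)\ge c$. Now (iii) follows from (2.1) and the identity
$$\nu_t(X)=e^{-nP(t)}\int_{f^n(X)}e^{tS_n\phi\circ g_X}\,d\nu_t.$$

For (iv), choose $M$ so that each $X\in\mathbf T$ has an $M$-th descendant in its interior. That descendant misses $\mathcal C$. By (iii) and induction, the tiles of $\mathbf T^{kM}$ that meet $\mathcal C$ have total measure at most $(1-c)^k$. They cover $B(\mathcal C,c\Lambda^{-kMN})$ by Proposition 2.1(ii), because $\mathcal C$ is a union of $kMN$-edges. ∎

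**Lemma 4.2.** *The function $P$ is real-analytic, $P''>0$, $P'(\mathbb R)=(\alpha_-,\alpha_+)$, and $H>0$ on $(\alpha_-,\alpha_+)$. There is $b_0\in(0,1)$ such that $P$ extends holomorphically to a neighborhood of $T+\mathbf i[-b_0,b_0]$, and for $|b|\le b_0$,*
$$\operatorname{Re}P(s)\le P(t)-cb^2,\qquad\big\|\mathcal L_s^nu-e^{nP(s)}\nu_s(u)h_s\big\|\le Ce^{n(P(t)-c)}\|u\|. \tag{4.2}$$
*Here $h_s\in\mathcal H$ and $\nu_s\in\mathcal H^*$ are uniformly bounded and extend $h_t$ and $\nu_t$. They satisfy $\nu_s(h_s)=1$ and $\nu_s\circ\mathcal L_s=e^{P(s)}\nu_s$.*

*Proof.* The unit ball of $\mathcal H$ is compact in the uniform norm. By Hennion's theorem [Hen], this and the inequality in Lemma 4.1(ii) imply that $\mathcal N_t$ has essential spectral radius at most $\Lambda^{-\beta}$ on $\mathcal H$. The convergence in Theorem 2.2 shows that $1$ is its only eigenvalue of modulus at least $1$, and that it is algebraically simple. The family $s\mapsto\mathcal L_s$ is entire. Perturbation theory of an isolated simple eigenvalue [Ka, Chapter VII] and compactness of $T$ give the extensions and the second estimate in (4.2).

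For small complex $z$, the functions $\frac1n\log\int e^{zS_n\phi}\,d\mu_t$ therefore converge uniformly to $P(t+z)-P(t)$. Put $v=\phi-P'(t)$. Differentiating twice gives $P''(t)=\lim\frac1n\int(S_nv)^2\,d\mu_t$.

The series $w=\sum_{k\ge1}\mathcal N_t^kv$ converges in $\mathcal H$, and $\tilde v=v+w-w\circ f$ satisfies $\mathcal N_t\tilde v=0$. The functions $\tilde v\circ f^k$ are thus orthogonal in $L^2(\mu_t)$, and $P''(t)=\int\tilde v^2\,d\mu_t$. This is positive, because $\mu_t$ has full support and $\phi$ is not cohomologous to a constant. Taylor's formula now gives the first estimate in (4.2) for small $b_0$.

By the Variational Principle, $P(t)/t\to\alpha_\pm$ as $t\to\pm\infty$, so $P'(\mathbb R)=(\alpha_-,\alpha_+)$. Finally, $H(\alpha)$ is the entropy of $\mu_{t_\alpha}$, and $H'(\alpha)=-t_\alpha$. So $H$ is non-negative and strictly concave on an open interval, and hence positive. ∎

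### 4.2. An estimate for all potentials

**Proposition 4.3.** *For each $b_1>0$ there are $A,C,c>0$ such that for $|b|\ge b_1$, $n\ge0$, and $u\in\mathcal H$,*
$$\|\mathcal N_s^nu\|_\infty\le C\exp\big(-cn\langle b\rangle^{-A}\big)\|u\|.$$

*Proof.* We use the norm $\|u\|_b=\max\{\|u\|_\infty,\ |u|_\beta/(2C_1\langle b\rangle)\}$. Let $\|u\|_b\le1$ and $u_k=\mathcal N_s^ku$. Then $|u_k|\le1$ and $|u_k|_\beta\le3C_1^2\langle b\rangle$.

Put $a=b_1(\alpha_+-\alpha_-)$ and $\vartheta=\min\{1,a/4\}$. The weights in (4.1) for $n=1$ are bounded below, so there is $\varepsilon\in(0,1/2)$ with the following property. If $|z_g|\le1$ and $|\sum p_gz_g|\ge1-\varepsilon$, then every $z_g$ makes an angle at most $\vartheta$ with the sum.

Choose $m\le C+C\log\langle b\rangle$ so that $C_1\Lambda^{-\beta m}\le1/4$ and every $u_k$ oscillates by at most $\varepsilon/2$ on the union of any two intersecting $m$-tiles. Let $L=\lceil20\pi(\deg f)^m/a\rceil$.

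*Claim.* There are $k\le L$ and $x\in S^2$ with $|u_k(x)|<1-\varepsilon$.

Suppose not. Since $S^2$ is simply connected, $u_k=|u_k|e^{\mathbf iw_k}$ for $0\le k\le L$, with $w_k$ real and continuous. On each $m$-tile, $w_k$ oscillates by at most $\pi$. Its range is an interval, so $\operatorname{osc}_{S^2}w_k\le2\pi(\deg f)^m$.

For every $x$, the number $e^{\mathbf ib\phi(x)}u_k(x)$ occurs in the average that defines $u_{k+1}(f(x))$. Hence $b\phi+w_k-w_{k+1}\circ f$ stays within $\vartheta$ of $2\pi\mathbb Z$. By connectedness, its oscillation is at most $2\vartheta$. Composing with $f^k$ and summing over $k<L$ gives
$$\operatorname{osc}_{S^2}(bS_L\phi)\le2L\vartheta+4\pi(\deg f)^m<La.$$
But integration against invariant measures shows that $\operatorname{osc}_{S^2}S_L\phi\ge L(\alpha_+-\alpha_-)$. This contradiction proves the claim.

It follows that $|u_k|\le1-\varepsilon/2$ on an $m$-tile of each color. By (4.1) and Lemma 4.1(i),
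$$\|u_{L+m}\|_\infty\le\|u_{k+m}\|_\infty\le1-ce^{-Cm}.$$
Lemma 4.1(ii) gives $|u_{L+m}|_\beta/(2C_1\langle b\rangle)\le3/4$. Thus for some $A'>0$ we have $\|\mathcal N_s^{L+m}\|_b\le1-c\langle b\rangle^{-A'}$ and $L+m\le C\langle b\rangle^{A'}$. Iteration proves the proposition with $A=2A'$. ∎

### 4.3. Gauges and a Dolgopyat estimate

**Definition 4.4.** A *gauge* is a function $D\colon\mathbf T\to(0,\infty)$ for which there are $C_0\ge1$, $\theta\in(0,1)$, and $k_0\ge1$ such that the following hold for all $X\in\mathbf T^k$ and $j\ge0$.

- (G1) $C_0^{-j}D(X)\le D(X')\le C_0\theta^jD(X)$ for each $j$-th descendant $X'$ of $X$.
- (G2) $D(g(X))\le C_0\theta^jD(X)$ for each $g\in\mathcal G_j(X)$.
- (G3) $\operatorname{osc}_XS_N\phi\le C_0D(X)$.
- (G4) If $j,k\ge k_0$, there are $g_1,g_2\in\mathcal G_j(X)$ with $\operatorname{osc}_X(\Phi_{g_1}-\Phi_{g_2})\ge D(X)/C_0$.

By (G2) and (G3), $\operatorname{osc}_X\Phi_g\le CD(X)$, with $C$ independent of $j$. Since $h_t=\lim_je^{-jNP(t)}\sum_{g\in\mathcal G_j(X)}e^{t\Phi_g}$ on $X$, also $\operatorname{osc}_X\log h_t\le CD(X)$. So there is $C_2\ge1$ with
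$$\operatorname{osc}_X\Phi_g\le C_2D(X),\qquad\operatorname{osc}_X\log p_g\le C_2D(X)\qquad(j\ge0,\ g\in\mathcal G_j(X)). \tag{4.3}$$

**Proposition 4.5.** *Suppose that a gauge exists. For each $b_1>0$ there are $C,c>0$ such that for $|b|\ge b_1$, $n\ge0$, and $u\in\mathcal H$,*
$$\|\mathcal N_s^nu\|_\infty\le C\langle b\rangle e^{-cn}\|u\|.$$

*Proof.* By Proposition 4.3, we may assume that $|b|$ is large. In Steps 1–4, all sets and functions are restricted to $\Omega$. This does not change the oscillation of a continuous function on a tile.

*Step 1: two partitions.* Put $\eta=1/(2C_2)$ and $a=\eta/C_0^2$. Fix $\ell\ge1$, and then $j\ge k_0$, such that
$$C_0\theta^\ell\le a/100,\qquad4C_0\theta^j\le a/1000,\qquad\theta^j<C_0^{-\ell-3}.$$
These choices do not depend on $s$.

Let $\mathcal Y$ consist of the tiles $Y\in\mathbf T$ with $D(Y)\le\eta/|b|$ that have no proper ancestor with this property. By (G1), $\mathcal Y$ is a finite partition of $\Omega$. For large $|b|$, each $Y\in\mathcal Y$ lies in some $\mathbf T^k$ with $k\ge k_0$, and $D(Y)\ge\eta/(C_0|b|)$. Let $\mathcal R$ be the partition into the $\ell$-th descendants of the members of $\mathcal Y$.

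Every ancestor of a member of $\mathcal R$ has gauge at least $C_0^{-\ell-2}\eta/|b|$. For $Y\in\mathcal Y$ and $g\in\mathcal G_j(Y)$, the gauge of $g(Y)$ is smaller than this, by (G2). Hence $g(Y)$ is a descendant of a member of $\mathcal R$.

Call a pair of functions $(u,\Theta)$ on $\Omega$ *admissible* if $\Theta$ is constant on each $R\in\mathcal R$, $|u|\le\Theta$, and
$$\operatorname{osc}_Xu\le8C_2|b|\,D(X)\,\Theta|_R\qquad\text{for each descendant $X$ of each }R\in\mathcal R.$$
Given such a pair, put $\tilde u=\mathcal N_s^{jN}u$. In Steps 2–4 we construct $\tilde\Theta$ such that
$$(\tilde u,\tilde\Theta)\text{ is admissible},\qquad\int\tilde\Theta^2\,d\mu_t\le(1-c)\int\Theta^2\,d\mu_t. \tag{4.4}$$

*Step 2: regularity.* Fix $Y\in\mathcal Y$. For $g\in\mathcal G_j(Y)$, let $\Theta_g$ be the value of $\Theta$ on $g(Y)$, and let $\bar p_g=\sup_Yp_g$. By (4.3), $\bar p_g\le\lambda p_g$ on $Y$, where $\lambda=e^{1/(2|b|)}\le2$.

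Put $M_Y=\sum_g\bar p_g\Theta_g$. Then $|\tilde u|\le M_Y$ on $Y$. For each descendant $X$ of $Y$, (4.3) and (G2) give
$$\operatorname{osc}_X\tilde u\le(2C_2+8C_2C_0\theta^j)|b|D(X)M_Y\le4C_2|b|D(X)M_Y. \tag{4.5}$$
Admissibility and (G2) also give
$$\operatorname{osc}_Y(u\circ g)\le4C_0\theta^j\Theta_g\le a\Theta_g/1000. \tag{4.6}$$

*Step 3: cancellation.* Let $\varepsilon=a^2/400$. We show that there are $g_*\in\mathcal G_j(Y)$ and $R_*\in\mathcal R$ with $R_*\subseteq Y$ such that
$$|\tilde u|\le M_Y-\varepsilon\bar p_{g_*}\Theta_{g_*}\quad\text{on }R_*. \tag{4.7}$$

Take $g_1,g_2$ from (G4), and put $\Delta=b(\Phi_{g_1}-\Phi_{g_2})$. Then $a\le\operatorname{osc}_Y\Delta\le1$. By (4.3) and (G1), $\operatorname{osc}_R\Delta\le a/100$ for each $R\in\mathcal R$ contained in $Y$.

Suppose first that $|u\circ g_i|\le\Theta_{g_i}/2$ somewhere on $Y$, for $i=1$ or $i=2$. By (4.6), $|u\circ g_i|\le3\Theta_{g_i}/4$ on all of $Y$. So (4.7) holds with $g_*=g_i$ and any $R_*$.

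Otherwise, consider the two terms $z_i=p_{g_i}e^{\mathbf ib\Phi_{g_i}}u\circ g_i$ of $\tilde u$, and put $\zeta=z_1\bar z_2/|z_1z_2|$. By (4.6), $\zeta e^{-\mathbf i\Delta}$ oscillates by at most $a/100$ on $Y$. On the other hand, $\operatorname{osc}_Ye^{\mathbf i\Delta}\ge a/2$. So $|\zeta(x)-1|\ge0.24a$ at some $x\in Y$. On the tile $R_*\in\mathcal R$ containing $x$, we then have $|\zeta-1|\ge a/5$.

The identity $(|z_1|+|z_2|)^2-|z_1+z_2|^2=|z_1z_2|\,|\zeta-1|^2$ now yields
$$|z_1+z_2|\le|z_1|+|z_2|-\tfrac{a^2}{100}\min\{|z_1|,|z_2|\}\quad\text{on }R_*.$$
Since $|z_i|\ge\bar p_{g_i}\Theta_{g_i}/4$, (4.7) holds with $g_*$ the one of $g_1,g_2$ for which $\bar p_{g_i}\Theta_{g_i}$ is smaller.

*Step 4: the new majorant.* Let $\tilde\Theta$ be the right side of (4.7) on $R_*$, and $M_Y$ on the rest of $Y$. Since $\tilde\Theta\ge M_Y/2$, (4.5) shows that $(\tilde u,\tilde\Theta)$ is admissible.

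Let $p_0>0$ be a lower bound for the weights in (4.1) with $n=jN$, and put $V_Y=\sum_g\bar p_g\Theta_g^2$. On $Y$, the Cauchy–Schwarz inequality and the bound $\bar p_g\le\lambda p_g$ give
$$\tilde\Theta^2\le(\lambda-\varepsilon p_01_{R_*})V_Y,\qquad V_Y\le\lambda\,\mathcal N_t^{jN}(\Theta^2).$$
By Lemma 4.1(iii), $\mu_t(R_*)\ge c_\ell\,\mu_t(Y)$ for a constant $c_\ell>0$. Integrating over $Y$ and summing over $\mathcal Y$, we get
$$\int\tilde\Theta^2\,d\mu_t\le\lambda(\lambda-\varepsilon p_0c_\ell)\int\Theta^2\,d\mu_t.$$
As $\lambda\to1$ when $|b|\to\infty$, this proves (4.4).

*Step 5: conclusion.* Let $u\in\mathcal H$ and $m\ge1$. Define $u^{(m)}$ on $\Omega$ to be $u(z_X)$ on each $X\in\mathbf T^m$. It differs from $u$ by at most $C\Lambda^{-\beta mN}\|u\|$. On every tile, each function $u^{(m)}\circ g$ with $g\in\mathcal G_m$ is constant. So (4.3) shows that the pair $(\mathcal N_s^{mN}u^{(m)},\|u\|_\infty)$ is admissible.

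Applying (4.4) $m$ times gives
$$\|\mathcal N_s^nu\|_{L^1(\mu_t)}\le Ce^{-cn}\|u\|$$
for $n=m(j+1)N$, and hence for all $n$. Finally, by (4.2) at the real parameter $t$ and Lemma 4.1(ii),
$$|\mathcal N_s^{2n}u|\le\mathcal N_t^n|\mathcal N_s^nu|\le\|\mathcal N_s^nu\|_{L^1(\mu_t)}+Ce^{-cn}\|\mathcal N_s^nu\|\le C\langle b\rangle e^{-cn}\|u\|.$$
Odd powers follow because $\mathcal N_s$ does not increase the uniform norm. ∎

### 4.4. Existence of gauges

**Lemma 4.6.** *If $\phi$ satisfies the $\beta$-strong non-integrability condition, then $D(X)=\Lambda^{-\beta kN}$, for $X\in\mathbf T^k$, is a gauge.*

*Proof.* Properties (G1)–(G3) are immediate from the definition and Proposition 2.1(ii).

Let $Y$ be one of the two tiles in Definition 2.3. Fix $j_1$ so that $Y$ contains tiles of $\mathbf T^{j_1}$ of both colors. Each $X\in\mathbf T^k$ then has a branch $g_0\in\mathcal G_{j_1}(X)$ with $g_0(X)\subseteq Y$. Apply Proposition 2.1(ii) to both curves. It shows that $g_0(X)$ contains a $(kN+m_0)$-tile $X'$ of $\mathcal C'$, where $m_0\ge M_0$ is a constant.

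For $n=(j-j_1)N\ge N_0$, take the branches $\varsigma_1,\varsigma_2$ associated with $X'$ and $n$, and put $g_i=\varsigma_i\circ g_0$. Then
$$\operatorname{osc}_X(\Phi_{g_1}-\Phi_{g_2})\ge\varepsilon(\varepsilon\operatorname{diam}X')^\beta\ge cD(X).\qquad∎$$

Definition 4.4 involves only $F$, $\mathcal C$, and $S_N\phi$. If $N$ is chosen divisible by $l$, a gauge for $(f,\phi)$ is therefore a gauge for $(f^l,S_l\phi)$. Since the proof of Theorem 1.1 uses (a) and (b) only through a gauge, its conclusion holds for every iterate.

**Proposition 4.7.** *Let $f$ be rational, $\phi$ of class $C^1$, and $\rho$ the chordal metric. Then*
$$D(X)=\sup\{\operatorname{diam}_\rho g(X):j\ge0,\ g\in\mathcal G_j(X)\}$$
*is a gauge.*

*Proof.* The branches on a descendant of $X$ are the restrictions of the branches on $X$, so (G1) follows from (2.3). Property (G3) holds because $S_N\phi$ is Lipschitz for $\rho$.

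*Step 1: local models.* For $p\in\widehat{\mathbb C}$, let
$$m(p)=\max\{\deg_{f^n}(x):n\ge0,\ f^n(x)=p\}.$$
This is finite, since no orbit visits a critical point twice. It equals $1$ if $p\notin\operatorname{post}f$.

Choose a round disc $U_p$ centered at $p$ that is small enough for Proposition 2.1(iii) and contains no postcritical point other than possibly $p$. Let $z_p\colon U_p\to\mathbb D$ be a Möbius coordinate with $z_p(p)=0$. Fix a finite cover of the sphere by discs $U_p'=\{|z_p|<1/2\}$. From now on, $p$ is one of their centers.

For each component $V$ of $F^{-j}(U_p)$ there is a conformal map $G_V\colon\mathbb D\to V$ with
$$z_p\circ F^j\circ G_V(\zeta)=\zeta^l,\qquad1\le l=l(V)\le m(p).$$
By Proposition 2.1(iii) and (2.3), $\operatorname{diam}_\rho V\le C\theta^j$. Cauchy's estimates then show that
$$G_V\text{ is $C\theta^j$-Lipschitz on }\{|\zeta|^{m(p)}\le1/2\}, \tag{4.8}$$
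the finitely many components of large diameter being absorbed into $C$.

Let $E\subseteq\mathbb D$ be a continuum with more than one point, and let $r=\max_E|\zeta|$. For $l\le m(p)$,
$$\operatorname{diam}\{\zeta^l:\zeta\in E\}\asymp r^{l-1}\operatorname{diam}E. \tag{4.9}$$
The upper bound is clear. For the lower bound, take $\zeta_0\in E$ with $|\zeta_0|=r$. For a small constant $c$, connectedness gives $\zeta_1\in E$ with $|\zeta_1-\zeta_0|=c\operatorname{diam}E\le2cr$. Then $|\zeta_1^l-\zeta_0^l|\ge\frac12r^{l-1}|\zeta_1-\zeta_0|$.

*Step 2: sizes of pullbacks.* For $X\in\mathbf T$ with $X\subseteq U_p'$, put
$$\delta_p(X)=\operatorname{diam}z_p(X)\cdot\big(\max_X|z_p|\big)^{1/m(p)-1}.$$
Let $g\in\mathcal G_j(X)$, let $V$ be the component containing $g(X)$, and let $E=G_V^{-1}(g(X))$. By (4.9), $\operatorname{diam}E\le C\delta_p(X)$, and $\operatorname{diam}E\asymp\delta_p(X)$ if $l(V)=m(p)$. With (4.8) this gives
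$$\operatorname{diam}_\rho g(X)\le C\theta^j\delta_p(X). \tag{4.10}$$

Conversely, let $W$ be a nonempty open set. We claim that there are $j_W$ and $c_W>0$ such that each $X\subseteq U_p'$ has a branch $g_0\in\mathcal G_{j_W}(X)$ with
$$g_0(X)\subseteq W,\qquad\operatorname{diam}_\rho g_0(X)\ge c_W\delta_p(X). \tag{4.11}$$

Choose $x$ and $n$ that realize $m(p)$. Each iterated preimage of $x$ realizes $m(p)$ too, and any ball contains $n'$-th preimages of $x$ for all large $n'$. So for all large $j$, some component $V\subseteq W$ of $F^{-j}(U_p)$ has $l(V)=m(p)$. Fix one such $j=j_W$ for all $p$, and one such $V$ for each $p$.

A point of $X$ has an $F^{j_W}$-preimage in $V$. A branch $g_0$ through this preimage maps $X$ into $V$, by connectedness. The finitely many chosen maps $G_V$ are bi-Lipschitz on the discs in (4.8), and (4.11) follows.

By (4.10) and (4.11), $D(X)\asymp\delta_p(X)$. Applying (4.10) to compositions of branches now gives (G2) for $X\subseteq U_p'$. Only finitely many tiles lie in no $U_p'$. For these, (G2) follows from the bound $D(g(X))\le C\theta^j$, a consequence of (2.3).

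*Step 3: two branches with different derivatives.* The dichotomy used here is familiar for uniformly expanding maps; see [D1, AGY]. We must also control the postcritical points.

Let $S^*=\widehat{\mathbb C}\setminus\operatorname{post}f$. A backward $F$-orbit $\xi$ of $x\in S^*$ determines holomorphic branches $g_j^\xi$ of $F^{-j}$ on a fixed disc about $x$. Put
$$\omega^\xi=\sum_{j\ge1}\mathrm d\big(S_N\phi\circ g_j^\xi\big)=\lim_{j\to\infty}\mathrm d\big(S_{jN}\phi\circ g_j^\xi\big).$$
In $U_p'$, each branch has the form $G_V(z_p^{1/l})$. By (4.8), the series converges uniformly near $x$, and
$$|\omega^\xi|\le C|z_p|^{1/m(p)-1}. \tag{4.12}$$

Suppose that for every $x\in S^*$, the covector $\omega^\xi(x)$ is independent of $\xi$. We obtain a continuous, locally exact $1$-form $\omega$ on $S^*$, which satisfies $F^*\omega=\mathrm d(S_N\phi)+\omega$ on $F^{-1}(S^*)$. By (4.12), its integrals over small circles about a postcritical point tend to $0$ with the radius, so they vanish. Hence $\omega=\mathrm dv$ on $S^*$.

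The singularity in (4.12) is integrable along radii, so $v$ extends continuously to the sphere. Since $F^{-1}(S^*)$ is connected and dense, $S_N\phi-(v\circ F-v)$ is constant. This forces $\alpha_-=\alpha_+$, contrary to Lemma 4.2.

Thus $\omega^\xi(x)\ne\omega^{\xi'}(x)$ for some $x$, $\xi$, and $\xi'$. Put
$$\Delta_j=S_{jN}\phi\circ g_j^\xi-S_{jN}\phi\circ g_j^{\xi'}.$$
By uniform convergence, there are a small disc $W$ about $x$ and a direction in a coordinate on $W$ such that, for all large $j$, the derivative of $\Delta_j$ in that direction is at least $c$ throughout $W$.

*Step 4: proof of (G4).* Let $X\in\mathbf T^k$ with $k$ large, so that $X$ lies in some $U_p'$. Take $g_0$ from (4.11) for the disc $W$ of Step 3. By (2.3), $g_0(X)$ contains a round disc of radius at least $cD(X)$. For large $j$, the branches $g_1=g^\xi_{j-j_W}\circ g_0$ and $g_2=g^{\xi'}_{j-j_W}\circ g_0$ therefore satisfy
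$$\operatorname{osc}_X(\Phi_{g_1}-\Phi_{g_2})=\operatorname{osc}_{g_0(X)}\Delta_{j-j_W}\ge cD(X).\qquad∎$$

**Remark 4.8.** Hypotheses (a) and (b) of Theorem 1.1 can hold together only for Lattès maps. This fact is not used in the proofs.

Indeed, any two gauges are comparable, by (G4) and (4.3). Let $x\notin\operatorname{post}f$ satisfy $F^l(x)=x$. Pull a small tile containing $x$ back $k$ times by the branch of $F^{-l}$ that fixes $x$. The gauges of Lemma 4.6 and Proposition 4.7 give $\Lambda^{-\beta klN}\asymp|(F^l)'(x)|^{-k}$. So all but finitely many cycles of $f$ have Lyapunov exponent $\beta\log\Lambda$.

By [JXZ, Theorem 1.4], the finite Lyapunov exponents of cycles span an infinite-dimensional space over $\mathbb Q$, unless $f$ is a Lattès map or of monomial type. Maps of monomial type have periodic critical points, so $f$ is a Lattès map.

### 4.5. Decay estimates of the partition function

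**Proposition 4.9.** *Fix $b_1>0$. There are $\kappa\in(0,1]$ and $C,c>0$ such that the following hold for all $n\ge1$.*

*(i) If $|b|\le b_0$, then $|Z_n(s)-e^{nP(s)}|\le Ce^{n(P(t)-c)}$.*

*(ii) If $b_1\le|b|\le n^\kappa$, then $|Z_n(s)|\le Ce^{nP(t)-c\sqrt n}$.*

*(iii) If a gauge exists and $|b|\ge b_1$, then $|Z_n(s)|\le C\langle b\rangle e^{n(P(t)-c)}$.*

*Proof.* We may assume that $n$ is large. We use Lemma A.1 and its notation $r,a,x_i,\chi_i$.

For (i), put $v=\sum_ih_s(x_i)\chi_i-h_s$. Then $\|v\|_\infty\le Cr^\beta$ and $\|v\|\le Cr^{-a}$. By (4.2),
$$\sum_i\mathcal L_s^n\chi_i(x_i)=e^{nP(s)}+\nu_s(\mathcal L_s^nv)+O\big(r^{-a}e^{n(P(t)-c)}\big).$$
Lemma 4.1 gives $\|\mathcal L_s^nv\|\le Ce^{nP(t)}(r^\beta+r^{-a}\Lambda^{-\beta n})$. Take $r=e^{-\varepsilon n}$ with $\varepsilon>0$ small.

For (ii), let $\kappa=\min\{1,1/(2A)\}$, with $A$ from Proposition 4.3. That proposition gives $\sum_i\|\mathcal L_s^n\chi_i\|_\infty\le Cr^{-a}e^{nP(t)-c\sqrt n}$. Take $r=e^{-\varepsilon\sqrt n}$.

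For (iii), Proposition 4.5 bounds the same sum by $C\langle b\rangle r^{-a}e^{n(P(t)-c)}$. Take $r=e^{-\varepsilon n}$. ∎

## 5. Proofs of the main results

### 5.1. Notation and assumptions

In Subsections 5.2 and 5.3, we take $\alpha\in\mathcal A$, $t=t_\alpha$, and $\sigma=\sigma_\alpha$. We choose $T$ to contain all these values of $t$, and we may assume that $K$ is an interval. Writing $\delta_y$ for the Dirac mass at $y$, define
$$m_n=\sum_{f^n(x)=x}e^{tS_n\phi(x)-nP(t)}\,\delta_{S_n\phi(x)-n\alpha},$$
$$q_n(y)=\frac1{2\pi}\int_{-b_0}^{b_0}e^{n(P(t+\mathbf ib)-P(t)-\mathbf i\alpha b)-\mathbf iby}\,db.$$
The function $q_n$ is real, and $|q_n|\le Cn^{-1/2}$ on $\mathbb R$ by (4.2).

### 5.2. Auxiliary estimates

**Lemma 5.1.** *There are polynomials $Q_j(\alpha,\cdot)$, with $Q_0=1$, such that for each $J\in\mathbb N$, uniformly in $\alpha\in\mathcal A$ and $y\in K$,*
$$q_n(y)=\frac1{\sigma\sqrt{2\pi n}}\Bigg(\sum_{j=0}^{J-1}\frac{Q_j(\alpha,y)}{n^j}+O(n^{-J})\Bigg).$$

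*Proof.* Substitute $b=v/\sqrt n$. By (4.2), the range $|v|\ge n^{1/7}$ contributes $O(e^{-cn^{2/7}})$. On the remaining range, the integrand is $e^{-\sigma^2v^2/2}$ times the value at $z=n^{-1/2}$ of
$$\exp\Big(-\mathbf ivyz+\sum_{k\ge3}\frac{P^{(k)}(t)}{k!}(\mathbf iv)^kz^{k-2}\Big)=\sum_{l\ge0}A_l(v,y)z^l.$$
This function of $z$ is holomorphic and uniformly bounded for $|z|\le c\langle v\rangle^{-3}$. For large $n$, that disc contains $2n^{-1/2}$. Hence the terms with $l\ge2J$ sum to $O(\langle v\rangle^{6J}n^{-J})$.

Each $A_l$ is a polynomial, and it is odd in $v$ when $l$ is odd. Integrating and restoring the Gaussian tails proves the lemma with
$$Q_j(\alpha,y)=\frac\sigma{\sqrt{2\pi}}\int_{\mathbb R}A_{2j}(v,y)e^{-\sigma^2v^2/2}\,dv.\qquad∎$$

For example,
$$Q_1(\alpha,y)=\frac{P^{(4)}(t)}{8\sigma^4}-\frac{5P'''(t)^2}{24\sigma^6}-\frac{P'''(t)\,y}{2\sigma^4}-\frac{y^2}{2\sigma^2}.$$

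The next lemma is the usual removal of shorter orbits, as in [SS, LS].

**Lemma 5.2.** *For each interval $I\subseteq K$,*
$$n\,\pi_{f,\phi}(n;\alpha,I)=e^{nH(\alpha)}\int_Ie^{-ty}\,dm_n(y)+O\big(ne^{nH(\alpha)/2}\big).$$

*Proof.* The first term on the right counts the fixed points $x$ of $f^n$ with $S_n\phi(x)-n\alpha\in I$. Suppose that such a point has least period $l<n$. Then $l\le n/2$, and $S_l\phi(x)-l\alpha=\frac ln(S_n\phi(x)-n\alpha)$ is bounded. For each $l$, the number of these points is therefore at most $Ce^{-tl\alpha}Z_l(t)$. By Proposition 4.9(i), this is at most $Ce^{lH(\alpha)}$. ∎

### 5.3. Approximation argument

We use Selberg's majorants and minorants [Va]. For every bounded interval $I$ and every $B>0$, there are continuous integrable functions $\psi_-\le1_I\le\psi_+$ with $\int(\psi_+-\psi_-)=4\pi/B$ whose Fourier transforms $\hat\psi_\pm(b)=\int\psi_\pm(y)e^{-\mathbf iby}\,dy$ vanish outside $[-B,B]$.

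*Proof of Theorems 1.1 and 1.2.* Apply Proposition 4.9 with $b_1=b_0$. For Theorem 1.2, let $B=n^\kappa$. For Theorem 1.1, a gauge exists by Lemma 4.6 or Proposition 4.7. In that case let $B=e^{\delta n}$, where $\delta>0$ is smaller than $\frac12\min_{\mathcal A}H$ and smaller than one third of the constant $c$ in Proposition 4.9.

For $I\subseteq K$ we have $|\hat\psi_\pm|\le C$. Fourier inversion gives
$$\int\psi_\pm\,dm_n=\frac1{2\pi}\int_{-B}^B\hat\psi_\pm(b)\,e^{-nP(t)-\mathbf in\alpha b}Z_n(t+\mathbf ib)\,db.$$
By Proposition 4.9(i), the range $|b|\le b_0$ contributes $\int\psi_\pm q_n\,dy+O(e^{-cn})$. The remaining range contributes $O(Be^{-c\sqrt n})$ in the setting of Theorem 1.2, and $O(B^2e^{-cn})$ in that of Theorem 1.1. All these errors are $O(n^{-1/2}B^{-1})$.

Since $m_n$ is positive and $|q_n|\le Cn^{-1/2}$, we conclude that
$$m_n(I)=\int_Iq_n\,dy+O(n^{-1/2}B^{-1}),$$
uniformly in $\alpha$ and $I$. The superlevel sets of $e^{-ty}$ in $I$ are intervals. Integrating the last estimate over the levels gives
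$$\int_Ie^{-ty}\,dm_n=\int_Ie^{-ty}q_n\,dy+O(n^{-1/2}B^{-1}).$$
Lemmas 5.1 and 5.2 now give Theorem 1.1. With $J=1$ they give Theorem 1.2, since $\kappa\le1$. ∎

### 5.4. Optimality of the polynomial scale

*Proof of Theorem 1.3.* We construct a staircase function that takes values in a fine lattice outside a set of small measure. Diameters and Lipschitz constants in the construction refer to $\rho$.

By (2.3), each $X\in\mathbf T$ carries a function $\eta_X\colon S^2\to[0,1]$ that is supported in the interior of $X$, equals $1$ on $B_\rho(z_X,c\operatorname{diam}X)$, and is $(C/\operatorname{diam}X)$-Lipschitz. Let $M$ be large, and let $X^\circ$ be an $M$-th descendant of $X$ containing $z_X$. By (2.3), $\eta_X=1$ on the union $X^+$ of the tiles of the same level as $X^\circ$ that meet $X^\circ$. Choose an integer $q\ge2$ with $q^{-k}\le\operatorname{diam}X$ for all $k\ge1$ and $X\in\mathbf T^{kM}$.

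Put $\mathcal E_1=\mathbf T^M$. Let $\mathcal E_{k+1}$ consist of the $M$-th descendants of the tiles $X\in\mathcal E_k$, with the tiles $X^\circ$ omitted. Let $E_k$ be the union of $\mathcal E_k$.

Let $\phi_1$ be a positive Lipschitz function with different averages on two periodic orbits. Define
$$\phi_{k+1}=\phi_k+\sum_{X\in\mathcal E_k}\eta_X\,(a_X-\phi_k),$$
where $a_X$ is a point of $q^{-k}\mathbb Z$ nearest to $\phi_k(z_X)$.

Write $L_k=1+\operatorname{Lip}\phi_k$. On $X$ we have $|a_X-\phi_k|\le L_k\operatorname{diam}X$. So the summands are $CL_k$-Lipschitz, and they have disjoint supports. Thus
$$L_{k+1}\le C_3L_k,\qquad\|\phi_{k+1}-\phi_k\|_\infty\le CL_k\theta^{kM},$$
with constants independent of $M$. By interpolation, the $\beta$-Hölder norm of $\phi_{k+1}-\phi_k$ is at most $C(C_3\theta^{M(1-\beta)})^k$.

For large $M$, the sequence therefore converges in $C^{0,\beta}(S^2,\rho)$ to a function $\phi$ as close to $\phi_1$ as we wish. Fix $M$ so that $\phi$ is positive and has different averages on the two orbits. Then $\phi$ is not cohomologous to a constant. It is Hölder for a visual metric, so Section 4 applies to it.

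For $X\in\mathcal E_i$ we have $\phi_{i+1}=a_X$ on $X^+$. Later corrections vanish on $X^+$: a later tile either has interior disjoint from $X^+$, or lies in $X^+$, where the function already equals a point of the relevant lattice. So $\phi=a_X$ on $X^+$.

An $n$-tile not contained in $E_k$ meets $X^\circ$ for some $X\in\mathcal E_i$ with $i<k$. If $n\ge kMN+C$, Proposition 2.1(ii) shows that it lies in $X^+$. Hence, for such $n$,
$$\text{each $n$-tile on which $\phi$ takes a value outside $q^{-k}\mathbb Z$ lies in }E_k. \tag{5.1}$$

Fix $\alpha$, and let $t=t_\alpha$. Lemma 4.1(iii) gives $\nu_t(E_k)\le(1-c)^{k-1}$. Choose $k=\lceil C'\log n\rceil$, with $C'$ so large that $\nu_t(E_k)\le n^{-2}$ for large $n$.

Consider the orbits $\tau$ of period $n$ with $\phi(\tau)-n\alpha\in[0,1]$ and $\phi(\tau)\notin q^{-k}\mathbb Z$. Each contains a point at which $\phi\notin q^{-k}\mathbb Z$. An $n$-tile containing this point lies in $E_k$ by (5.1), and has measure $\asymp e^{-nH(\alpha)}$ by Lemma 4.1(iii). Distinct orbits give distinct tiles. So there are at most $Cn^{-2}e^{nH(\alpha)}$ such orbits.

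The set $[0,1]\setminus(q^{-k}\mathbb Z-n\alpha)$ contains $q^k-1$ disjoint open intervals of length $q^{-k}$. One of them, $I_n$, must satisfy
$$\pi_{f,\phi}(n;\alpha,I_n)\le C|I_n|\,n^{-2}e^{nH(\alpha)}=o\big(|I_n|\mathcal M_n(\alpha)\big).$$
Finally, $|I_n|=q^{-k}\ge n^{-L}$ for a suitable $L$. ∎

### 5.5. The Prime Orbit Theorem

*Proof of Corollary 1.4.* We use a contour shift, as in [PoS1]. Eventual positivity gives $\alpha_->0$. Take $T=[-s_0-1,-s_0+1]$, and consider the measures
$$m=\sum_{n\ge1}\frac1n\sum_{f^n(x)=x}\delta_{S_n\phi(x)},\qquad m_0=1_{[1,\infty)}(y)\,\frac{e^{s_0y}}y\,dy.$$
For $\operatorname{Re}z>s_0$, put
$$G(z)=\int e^{-zy}\,d(m-m_0)=\sum_{n\ge1}\frac{Z_n(-z)}n-\mathrm E_1(z-s_0),$$
where $\mathrm E_1(w)=\int_1^\infty e^{-wy}y^{-1}\,dy$. The function $\mathrm E_1(w)+\log w$ is entire, and the continuation of $\mathrm E_1$ is bounded on $\{|\operatorname{Re}w|\le1,\ |\operatorname{Im}w|\ge b_0/2\}$.

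We claim that for small $\varepsilon\in(0,s_0)$, the function $G$ extends holomorphically to $|\operatorname{Re}z-s_0|\le\varepsilon$, with $|G(z)|\le C|z|$.

For $|\operatorname{Im}z|\ge b_0/2$, this follows from Proposition 4.9(iii). For $|\operatorname{Im}z|\le b_0$, Proposition 4.9(i) shows that $G$ differs by a function holomorphic in that rectangle from
$$-\log\frac{1-e^{P(-z)}}{z-s_0}.$$
The quotient is holomorphic and has no zeros in a thin rectangle, by (4.2) and because $P'(-s_0)>0$. This proves the claim.

For $0<\eta<1$, take a smooth non-increasing $\psi$ that equals $1$ on $(-\infty,R]$, vanishes on $[R+\eta,\infty)$, and satisfies $|\psi'''|\le C\eta^{-3}$. In the strip, $\Psi(z)=\int\psi(y)e^{zy}\,dy$ is $O(\eta^{-2}|z|^{-3}e^{R\operatorname{Re}z})$. Laplace inversion and a shift to the line $\operatorname{Re}z=s_0-\varepsilon$ give
$$\int\psi\,d(m-m_0)=\frac1{2\pi\mathbf i}\int_{\operatorname{Re}z=s_0+\varepsilon}\Psi(z)G(z)\,dz=O\big(\eta^{-2}e^{(s_0-\varepsilon)R}\big).$$
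Apply this at $R$ and at $R-\eta$, with $\eta=e^{-\varepsilon R/3}$. Since $m$ is positive,
$$m([0,R])=\operatorname{Li}(e^{s_0R})+O\big(e^{(s_0-\varepsilon/3)R}\big).$$
If $\pi(R)$ denotes the count in the corollary, then
$$m([0,R])=\sum_{1\le k\le R/\alpha_-}\frac{\pi(R/k)}k=\pi(R)+O\big(Re^{s_0R/2}\big).\qquad∎$$

## Appendix A. A Ruelle lemma without a Markov partition

**Lemma A.1.** *There is $a>0$ with the following property. For each $r\in(0,1]$ there are finitely many points $x_i$ and functions $\chi_i\ge0$, vanishing outside $B(x_i,2r)$, with $\sum_i\chi_i=1$ and $\sum_i\|\chi_i\|\le Cr^{-a}$. For all large $n$ with $\Lambda^{-n}\le r$,*
$$\Big|Z_n(s)-\sum_i\mathcal L_s^n\chi_i(x_i)\Big|\le Ce^{nP(t)}\big(\langle b\rangle r^\gamma+r^{-a}\Lambda^{-\beta n}\big).$$
*The constant $C$ and the threshold for $n$ do not depend on $r$.*

*Proof.* Let $\{x_i\}$ be a maximal $r$-separated set. A tile of diameter less than $r$ contains at most one $x_i$, so the number of points is bounded by a constant times a power of $1/r$. Obtain $\chi_i$ by dividing the functions $\max\{0,\,2-d(\cdot,x_i)/r\}$ by their sum, which is at least $1$. This gives the stated properties for some $a$.

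Put $\epsilon=r^{-a}\Lambda^{-\beta n}$. Then
$$\sum_i\operatorname{osc}_X\chi_i\le C\epsilon\qquad(X\in\mathbf X^n). \tag{A.1}$$
For each $i$, choose a $0$-tile $X_i^0$ containing $x_i$. We have
$$\sum_i\mathcal L_s^n\chi_i(x_i)=\sum_{X\in\mathbf X^n}\Sigma_X,\qquad\Sigma_X=\sum_{i:\,X_i^0=f^n(X)}\chi_i(g_Xx_i)\,e^{sS_n\phi(g_Xx_i)}.$$
Call $X$ *near* if $d(X,\mathcal C)\le C_4r$, and *far* otherwise, where $C_4$ is twice the constant in (2.2).

*Near tiles.* By (A.1) and Lemma 4.1(iii), $|\Sigma_X|\le C(1+\epsilon)e^{nP(t)}\nu_t(X)$. The tile $X$ contains at most one fixed point of $f^n$, and its term in $Z_n(s)$ has modulus at most $Ce^{nP(t)}\nu_t(X)$. Near tiles lie in $B(\mathcal C,Cr)$. By Lemma 4.1(iv), their total contribution to either side is at most $Ce^{nP(t)}(r^\gamma+\epsilon)$.

*Far tiles.* A far tile $X$ lies in the interior of a $0$-tile $X^0$. If $\chi_i$ does not vanish identically on $X$, then $d(x_i,X)<2r$, and (2.2) forces $X_i^0=X^0$.

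If $f^n(X)\ne X^0$, then $\Sigma_X=0$, and $X$ contains no fixed point of $f^n$.

If $f^n(X)=X^0$, then the contraction $g_X\colon X^0\to X\subseteq X^0$ has a unique fixed point $p$. Since $f^n(p)=p\notin\mathcal C$, no other $n$-tile contains $p$. Every $i$ for which $\chi_i$ does not vanish identically on $X$ occurs in $\Sigma_X$ and satisfies $d(x_i,p)\le Cr$. For such $i$, (2.1) gives $|S_n\phi(g_Xx_i)-S_n\phi(p)|\le Cr^\beta$. Using (A.1) and $\sum_i\chi_i(p)=1$, we obtain
$$\big|\Sigma_X-e^{sS_n\phi(p)}\big|\le C\big(\epsilon+\langle b\rangle r^\beta\big)e^{nP(t)}\nu_t(X).$$
Summing over $X$ and recalling that $\gamma\le\beta$ completes the proof. ∎
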